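\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Pnk}{P_n^{(k)}}
\newcommand{\dist}{\mathsf{dist}}

\begin{document}

\title{A short proof of the pebbling formula for powers of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $t$-\emph{fold pebbling number} $\pi_t(G)$ is the least number of pebbles
that, however they are arranged on the graph $G$, can deliver $t$ pebbles to
any chosen vertex. Alc\'on and Hurlbert determined this number for every power
$\Pnk$ of a path. They did so by showing that these graphs satisfy their Strong
Target Conjecture, which allows the $t$ targets to lie on different vertices.

We give a short, self-contained proof of both results for all $n$, $k$, and
$t$. Their formula is the larger of two terms, and their proof depends on which
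term is larger. We view the two terms as the ends of a convex sequence and take
the maximum over the whole sequence. One induction, with four reductions, then
covers all values of the parameters.
\end{abstract}

\section{Introduction}
\label{s:intro}

The study of graph pebbling goes back to Chung's work on cubes and trees
\cite{Chung}. Pebbling numbers are hard to compute in general \cite{MilCla}, so
one looks for families of graphs in which they have a formula. Several such
families are chordal, among them split graphs \cite{AGHSplit} and semi-2-trees
\cite{AGHSemi}. This paper concerns another chordal family, the powers of
paths, which was settled by Alc\'on and Hurlbert \cite{AH}.

Let $G$ be a connected graph. A \emph{configuration} $C$ of pebbles and a
\emph{distribution} $D$ of targets are both multisets of vertices of $G$. For
such a multiset $F$ we write $F(v)$ for the multiplicity of $v$, $|F|$ for the
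total size, and $s(F)$ for the number of distinct vertices in $F$. Adding or
removing one copy of $v$ gives $F+v$ or $F-v$. A vertex with no pebble is
\emph{empty}. A \emph{pebbling step} $u\mapsto v$ takes two pebbles from $u$
and puts one on its neighbor $v$, and $C$ \emph{solves} $D$ if some sequence of
steps ends with at least $D(v)$ pebbles on every vertex $v$. The least $m$ such
that all configurations of size at least $m$ solve $D$ is denoted $\pi(G,D)$.
Its maximum over the distributions that consist of $t$ copies of one vertex is
$\pi_t(G)$.

The $k^{\rm th}$ power $\Pnk$ of the $n$-vertex path has vertices
$v_1,\ldots,v_n$, two of which are adjacent when their indices differ by at
most $k$. The number $\pi_1(\Pnk)$ was found by Pachter, Snevily, and Voxman
\cite{PSV} for $k=2$, by Kim for $k=3$ (see \cite{AH}), and by Kim and Kim
\cite{KimKim} for $k=4$. Alc\'on and Hurlbert reached all $k$ and $t$ by
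proving for path powers the following \textbf{Strong Target Conjecture}, which
sharpens a conjecture of Herscovici, Hester, and Hurlbert \cite{HHH}.

\begin{cnj}[\cite{AH}]
\label{j:strong}
For each connected graph $G$ and each nonempty distribution $D$ on it,
$\pi(G,D)\le\pi_{|D|}(G)-s(D)+1$.
\end{cnj}

The proof in \cite{AH} nests inductions on $k$, $n$, and $t$. It has separate
arguments for $t=1$ and for three ranges of $t\ge2$, and two of these ranges
are divided again by diameter. It draws on Menger's theorem, Chung's formula
for trees, Conjecture~\ref{j:strong} for trees, a structural analysis of
extremal configurations, and earlier results on 2-paths and on graphs with a
universal vertex. We know of no other proof. (The later determination of
$\pi(T,D)$ for trees $T$ in \cite{ABBH} bears on the case $k=1$.)

The proof below needs none of these tools, but it owes its starting point to
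\cite{AH}. The idea of carrying $s(D)$ through an induction is theirs, and each
of our four reductions has a counterpart in \cite[Section 5.2]{AH}, where the
last three serve for $t=1$ and for small $t$ in diameter at least three. Our
contribution is to show that these reductions suffice by themselves, after
three changes. First, we rewrite the formula so that the inequalities it must
satisfy can be checked term by term, with no distinction between ranges of $t$.
Second, when cutting the graph at a target we only count pebbles and targets,
so nothing need be known about extremal configurations. Third, we shift targets
by a rule that also works in diameter two.

Section~\ref{s:main} states the theorems, and Section~\ref{s:tech} collects the
arithmetic. The upper bound is proved in Section~\ref{s:upper} and the lower
bound in Section~\ref{s:lower}.

\section{Main Theorems}
\label{s:main}

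Fix $k\ge1$ throughout. For $n\ge2$, write
\[
n-2=k(d-1)+b,\qquad 0\le b<k,
\]
so that $d$ is the diameter of $\Pnk$, and put
\[
p_t(n,k)=\max\{\,2t+n-2,\ t2^d+b\,\}.
\]
The two results to be proved are Theorems 5 and 6 of \cite{AH}. Together they
give Conjecture~\ref{j:strong} for path powers. (The one-vertex graph, for
which $\pi_t=t$, is trivial.)

\begin{thm}
\label{t:Dsolve}
If $n\ge2$ and $D$ is a distribution of size $t\ge1$ on $\Pnk$, then
$\pi(\Pnk,D)\le p_t(n,k)-s(D)+1$.
\end{thm}

\begin{thm}
\label{t:main}
For all $n\ge2$ and $t\ge1$ we have $\pi_t(\Pnk)=p_t(n,k)$.
\end{thm}

\section{Technical Lemma}
\label{s:tech}

Let $n\ge1$ and $t\ge0$. Call an integer $j\ge0$ \emph{admissible} for $n$ if
$j=0$ or $kj\le n-2$, and define
\[
f_j(n,t)=t2^{j+1}+n-2-kj,\qquad
f(n,t)=\max\{f_j(n,t): j\text{ is admissible for }n\}.
\]
For $n\ge2$ the admissible values are $0,\ldots,d-1$. Since $f_j(n,t)$ is
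convex in $j$, the maximum is attained by $f_0(n,t)=2t+n-2$ or by
$f_{d-1}(n,t)=t2^d+b$. Hence
\begin{equation}
\label{e:fp}
f(n,t)=p_t(n,k)\qquad\text{for } n\ge2.
\end{equation}
From here on we work with $f$. Part (d) of the next lemma is the inequality of
\cite[Section 3.5]{AH}.

\begin{lem}
\label{l:f}
The function $f$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f(n,t-1)\le f(n,t)-2$ for $t\ge1$.
\item $f(n-1,t)\le f(n,t)-1$ for $n\ge2$.
\item $f(n-k,2t)\le f(n,t)$ for $n\ge k+2$.
\item $f(n_1,t_1)+f(n_2,t_2)\le f(n,t)+1$ whenever $n_1,n_2\ge2$ and
$t_1,t_2\ge1$ satisfy $n_1+n_2=n+1$ and $t_1+t_2=t+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Lowering $t$ by one lowers each $f_j$ by at least two, which gives (a).
Lowering $n$ by one lowers each $f_j$ by one and makes no new $j$ admissible,
which gives (b). For (c), if $j$ is admissible for $n-k\ge2$, then $j+1$ is
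admissible for $n$, and $f_j(n-k,2t)=f_{j+1}(n,t)$.

For (d), let $i$ be admissible for $n_1$ and $j$ for $n_2$. Then
$k(i+j)\le n_1+n_2-4=n-3$, so $i+j$ is admissible for $n$. As $t_1,t_2\le t$
and $(2^i-1)(2^j-1)\ge0$,
\[
t_1(2^i-1)+t_2(2^j-1)\le t(2^i+2^j-2)\le t(2^{i+j}-1).
\]
Adding $t_1+t_2=t+1$ yields $t_12^i+t_22^j\le t2^{i+j}+1$, and so
\[
f_i(n_1,t_1)+f_j(n_2,t_2)=2(t_12^i+t_22^j)+n-3-k(i+j)\le f_{i+j}(n,t)+1.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:Dsolve}}
\label{s:upper}

An \emph{instance} is a configuration $C$ together with a distribution $D$ on
$G=\Pnk$, where $n\ge1$. It is \emph{solvable} if $C$ solves $D$. Its
\emph{score} is $|C|+s(D)$, and it is \emph{ample} if
\[
|C|+s(D)>f(n,|D|).
\]
The subgraph $G_{[x,y]}$ induced by $v_x,\ldots,v_y$ is a copy of
$P_{y-x+1}^{(k)}$, so these terms apply to it as well. By \eqref{e:fp},
Theorem~\ref{t:Dsolve} follows from the next statement.

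\begin{thm}
\label{t:ample}
Every ample instance is solvable.
\end{thm}

\begin{proof}
We use induction on $n+|C|$. Let $(C,D)$ be ample and put $t=|D|$. There is
nothing to prove if $t=0$, so let $t\ge1$. Apply the first of the following
cases that holds.

\begin{enumerate}[listparindent=1.5em]

\item \underline{\bf Cancel Case: some vertex $v$ has a pebble and a target.}
\medskip

\noindent
The score of $(C-v,D-v)$ is lower than that of $(C,D)$ by at most two. By
Lemma~\ref{l:f}(a) this instance is ample, and so it is solvable by induction.
The pebble we set aside meets the remaining target.

In the other three cases, every vertex with a target is empty.

\item \underline{\bf Cut Case: neither $v_1$ nor $v_n$ has a target.}
\medskip

\noindent
List the targets, with multiplicity, as $v_{x_1},\ldots,v_{x_t}$, where
$1<x_1\le\cdots\le x_t<n$. For $1\le i\le t$ define two instances, each using
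all pebbles of $C$ on its graph:
\begin{align*}
L_i&:\quad\text{the graph }G_{[1,x_i]}\text{ with targets }v_{x_1},\ldots,v_{x_i};\\
R_i&:\quad\text{the graph }G_{[x_i,n]}\text{ with targets }v_{x_i},\ldots,v_{x_t}.
\end{align*}
Each has fewer than $n$ vertices, so each is solvable if it is ample. The only
vertex common to $L_i$ and $R_i$ is $v_{x_i}$, which is empty and has a target
in both. Their scores therefore add up to
\[
|C|+s(D)+1>f(n,t)+1\ge f(x_i,i)+f(n+1-x_i,\,t+1-i),
\]
by Lemma~\ref{l:f}(d). Thus, for every $i$, at least one of $L_i$ and $R_i$ is
ample.

If $R_1$ or $L_t$ is ample we are done, since each contains all the targets.
Otherwise $L_1$ is ample and $L_t$ is not, so there is an $i<t$ such that $L_i$
is ample and $L_{i+1}$ is not. Then $L_i$ and $R_{i+1}$ are both ample. They
share no pebble and their targets partition $D$, so their solutions together
solve $D$.

In the last two cases we may assume, by symmetry, that $v_1$ has a target.

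\item \underline{\bf Trade Case: some neighbor $v$ of $v_1$ has a pebble.}
\medskip

\noindent
Put $C'=C-v$ and $D'=D-v_1+v$. It is enough that $C'$ solve $D'$: the pebble
that meets the new target on $v$ and the pebble we set aside then make the step
$v\mapsto v_1$.

Note that $D(v)=0$. If $D(v_1)\ge2$, then $s(D')=s(D)+1$, so the score is
unchanged and $(C',D')$ is ample. If $D(v_1)=1$, then $s(D')=s(D)$ and the
score drops by one. But now $v_1$ has neither a pebble nor a target, and
$(C',D')$ is ample on $G_{[2,n]}$ by Lemma~\ref{l:f}(b). Either way $C'$ solves
$D'$ by induction.

\item \underline{\bf Shift Case: $v_1$ and all of its neighbors are empty.}
\medskip

\noindent
Since $|C|>f_0(n,t)-s(D)\ge 2t-2\ge0$, some vertex has a pebble. Hence
$n\ge k+2$, and $C$ lies on $G'=G_{[k+1,n]}$. Form a distribution $D'$ on $G'$
by treating each target $v_x$ of $D$ as follows:
\begin{enumerate}[label=(\roman*)]
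\item if $x\le k$ and $x+k\le n$, replace it by two targets on $v_{x+k}$;
\item if $x\le k$ and $x+k>n$, replace it by one target on $v_{k+1}$;
\item if $x>k$, keep it.
\end{enumerate}
Let $u$ count, with multiplicity, the targets of types (ii) and (iii), so that
$|D'|=2t-u$. The targets of type (i) occupy at least $s(D)-u$ vertices, and
these are shifted to distinct vertices, so $s(D')\ge s(D)-u$. By parts (c) and
(a) of Lemma~\ref{l:f},
\[
|C|+s(D')>f(n,t)-u\ge f(n-k,2t)-u\ge f(n-k,2t-u).
\]
Thus $(C,D')$ is ample on $G'$, and it has a solution there by induction.

At the end of this solution, assign to each target of $D'$ its own pebble. We
use these pebbles to meet $D$. A target of type (iii) is already met. A target
$v_x$ of type (i) is met by one more step $v_{x+k}\mapsto v_x$. For a target
$v_x$ of type (ii), the assigned pebble lies on $v_{k+1}$, which began empty.
So this pebble was put there by a step $v_y\mapsto v_{k+1}$ in $G'$ and was not
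used afterwards. Since $x<y\le n<x+k$, we may replace that step by
$v_y\mapsto v_x$. Hence $C$ solves $D$.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:lower}

Each term $f_j$ comes from an unsolvable configuration. For $j=0$ and $j=d-1$
these are the two configurations of \cite[Section 6]{AH}. We check them all at
once by combining two standard invariants, the distance weight and the number
of pairs of pebbles.

\begin{lem}
\label{l:lower}
If $n\ge2$, $t\ge1$, and $0\le j\le d-1$, then $\pi_t(\Pnk)\ge f_j(n,t)$.
\end{lem}

\begin{proof}
The vertices within distance $j$ of $v_1$ are $v_1,\ldots,v_{kj+1}$, and $v_n$
is not among them. Give a configuration $C$ the weight
\[
\sum_{x\le kj+1}2^{\,j-\dist(v_1,v_x)}\,C(v_x)
\;+\;\sum_{x>kj+1}\lfloor C(v_x)/2\rfloor .
\]
A step from a vertex at distance $i\le j$ from $v_1$ removes weight $2^{j-i+1}$
and adds at most that much. A step from any other vertex removes weight $1$ and
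adds at most $1$. So the weight never increases.

Put $t2^{j+1}-1$ pebbles on $v_n$ and one pebble on each $v_x$ with $kj+1<x<n$.
This configuration has size $f_j(n,t)-1$ and weight $t2^j-1$. It cannot deliver
$t$ pebbles to $v_1$, because they would weigh $t2^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma~\ref{l:lower} and \eqref{e:fp}, $\pi_t(\Pnk)\ge p_t(n,k)$. The reverse
inequality is the case $s(D)=1$ of Theorem~\ref{t:Dsolve}.
\end{proof}

\section{Comments}
\label{s:comments}

\begin{enumerate}
\item
Alc\'on and Hurlbert ask in \cite[Section 8]{AH} whether their proof leads to
an efficient way of finding the solutions promised by Theorem~\ref{t:Dsolve}.
The proof of Theorem~\ref{t:ample} finds one in time polynomial in $n+|C|$.
Indeed, each reduction is chosen by counting pebbles and targets. It replaces
an instance either by one instance with a smaller value of $\mu=n-1+|C|$, or by
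two whose values are positive and sum to at most $\mu$. So $O(\mu)$ instances
arise, and each of them, being solvable, has at most $|C|$ targets and a
solution with at most $|C|$ steps. Dependence on $|C|$ cannot be avoided if the
steps are listed one at a time.

\item
The paper \cite{AH} also proves Conjecture~\ref{j:strong} for trees, and its
induction carries a bound on the number of pebbles spent in reaching a single
target. Neither statement is needed above, and we have not reproved them.
\end{enumerate}

\end{document}
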